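\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assume}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bV}{\mathbf V}
\newcommand{\St}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dk}{d_{KS}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\Lt}[1]{\|#1\|_{L^2}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Err}{Err}

\title[Sharp fluctuation bounds in random field Ising models]{Sharp Berry--Esseen bounds in quadratic interaction and random field Ising models}
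\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Berry--Esseen theorem for arbitrary linear statistics $q^\top\sigma$ of bounded spins with coupling matrix $A$ and any external field. It suffices that the largest eigenvalue of $A$ is below one. The error is a Lyapunov ratio plus the largest squared row norm $\alpha_n$ of $A$, and both terms are necessary. This removes the $\ell_4$ operator norm condition, the eigenvector condition and the condition $\alpha_n=o(n^{-1/2})$ from a theorem of Lee, Deb and Mukherjee. For symmetric random field Ising models we obtain explicit quenched and annealed CLTs as soon as $\alpha_n\to0$. With Ising spins and Gaussian fields they extend up to the critical temperature, provided that $\alpha_n=o(n^{-1/2})$ or that the graph is an expander of diverging degree. The proofs combine a discrete Brascamp--Lieb inequality with an iterated form of Stein's method.
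\end{abstract}

\maketitle

\section{Introduction}

Consider spins $\sigma\in[-1,1]^n$ with joint law
\begin{equation}\label{eq:model}
\frac{d\PP}{d\prod_{i}\mu_i}(\sigma)\ \propto\ \exp\Big(\frac12\sigma^\top A\sigma+c^\top\sigma\Big).
\end{equation}
The coupling matrix $A=A_n$ is real and symmetric with zero diagonal, $c\in\R^n$ is the field, and each $\mu_i$ is a probability measure on $[-1,1]$ whose support contains $\pm1$. We study $T_n:=q^\top\sigma$ for a unit vector $q$. The distance from the Mean-Field regime is measured by
\[
\alpha_{n,i}:=\sum_jA_{ij}^2,\qquad \alpha_n:=\max_i\alpha_{n,i},\qquad \beta_n:=\Big(\sum_i\alpha_{n,i}^2\Big)^{1/2}\le\sqrt n\,\alpha_n .
\]

Lee, Deb and Mukherjee \cite[Theorem 2.4]{LDM} proved a Berry--Esseen bound for $T_n$. It gives a CLT for delocalized $q$ under three restrictions: the $\ell_4\to\ell_4$ norm of $A$ is at most $\rho<1$, $\alpha_n=o(n^{-1/2})$, and $q$ is an approximate eigenvector of $A$. They asked whether general $q$ and joint limits can be treated, and whether the norm condition can be replaced by a spectral one or dropped. We address these questions, with the following application in view.

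\begin{ex}[Random field Ising model]\label{ex:rfim}
In the random field Ising model (RFIM), all $\mu_i$ equal a common $\mu$, and $c_1,\dots,c_n$ are i.i.d.\ with law $F$. Statements conditional on $c$ are called quenched, and unconditional ones annealed. The magnetization on the complete graph was studied in \cite{AP}.
\end{ex}

\subsection{Main Contributions}

\begin{itemize}
\item[(a)] Theorem \ref{thm:clt} is a Berry--Esseen bound for every $q$, with an explicit variance. Its temperature assumption is implied by $\lmax(A)\le\rho<1$, so the negative spectrum is unrestricted. With exact centering the error is a Lyapunov ratio plus $\alpha_n$. With Mean-Field centering, $\alpha_n$ is replaced by $\beta_n$. Each term is needed (Remark \ref{rem:sharp}), and the bound of \cite{LDM} follows (Remark \ref{rem:recover}).
\item[(b)] Theorem \ref{thm:rfim} gives explicit quenched and annealed CLTs for the RFIM. For symmetric $\mu$ and $F$ it needs only $\alpha_n\to0$. Under an additional condition, implied by $\alpha_n=o(n^{-1/2})$, it also allows $\lmax(A)>1$. For Ising spins in a Gaussian field it then reaches the critical temperature.
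\end{itemize}

The work \cite{LDM} builds on \cite{DM}, and was applied to Bayesian regression in \cite{LDM2}. The closest later results that we know of concern $\pm1$ spins. Fang, Xie and Zhao \cite{FXZ} treat general projections when the spectrum of $A$ lies in an interval of length less than one. Their Wasserstein bound is a $1/14$ power of a correlation sum, maximized over all fields, and it does not identify the mean or the variance. Bhowal, Chatterjee and Mukherjee \cite{BCM} obtain joint CLTs with a resolvent covariance for zero-field ferromagnets on graphon random graphs of degree at least of order $n^{1/3}$. Berry--Esseen bounds for the magnetization of subcritical nearest-neighbour and long-range models appear in \cite{GP} and \cite{LSXX}. Those two results concern fixed interactions, and ours do not contain them.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_r$ for $\ell_r$ norms, and $\preceq$ for the semidefinite order. Let $A_+$ be the spectral positive part of $A$, and let $H:=(A^2)^{1/2}$. The Kolmogorov--Smirnov distance is $\dk$, and $\Phi$ is the standard normal distribution function. The constants in $\lesssim$ and $O(\cdot)$, and those denoted by $C$, depend only on the parameters named in the statement being made or proved.

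Put $\psi_i(\theta):=\log\int e^{\theta x}d\mu_i(x)$. Its derivatives are the cumulants of a law on $[-1,1]$, so
\begin{equation}\label{eq:psi}
0<\psi_i''\le1,\qquad |\psi_i'''|\le2\psi_i'',\qquad |\psi_i''''|\le4\psi_i'',\qquad \psi_i''(\theta+t)\le e^{2|t|}\psi_i''(\theta).
\end{equation}
The symbols $\E_j,\Var_j,\Cov_j$ denote conditioning on $(\sigma_i)_{i\ne j}$. We set
\[
p:=\E\sigma,\qquad m:=A\sigma,\qquad b_j:=\E_j\sigma_j=\psi_j'(c_j+m_j),\qquad v_j:=\Var_j\sigma_j=\psi_j''(c_j+m_j).
\]
For $z\in[-1,1]^n$ let $V(z):=\Diag\big(\psi_i''(c_i+(Az)_i)\big)_{i\le n}$. Finally, $\sigma^{j\to x}$ is $\sigma$ with its $j$th coordinate replaced by $x\in[-1,1]$.

\section{Limit theory for quadratic interaction models}

\subsection{Assumptions and Mean-Field approximation}

\begin{defi}
For $\rho\in(0,1)$, let $\St_\rho$ be the convex set of matrices $D=\Diag(d_1,\dots,d_n)$ with $d_i\in(0,1]$ and $A_+^{1/2}DA_+^{1/2}\preceq\rho I$.
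\end{defi}

The last condition is equivalent to $A_+\preceq\rho D^{-1}$. Hence
\begin{equation}\label{eq:stable}
D^{-1}-A\succeq(1-\rho)D^{-1}\succeq(1-\rho)I\qquad(D\in\St_\rho).
\end{equation}
For $D\in\St_\rho$ we may therefore define
\begin{gather*}
\Sigma_D:=(D^{-1}-A)^{-1},\qquad w_D:=(I-AD)^{-1}q=D^{-1}\Sigma_Dq,\\
\tau_D^2:=q^\top\Sigma_Dq,\qquad L_D:=\sum_id_i\big(|q_i|^3+|w_{D,i}|^3\big).
\end{gather*}
The matrix $\Sigma_D$ is the linear response covariance of variational inference \cite{GBJ}, and $L_D$ plays the role of the Lyapunov ratio.

\begin{assume}[Local high temperature, LHT]
For some $\rho\in(0,1)$, we have $V(z)\in\St_\rho$ for all $z\in[-1,1]^n$.
\end{assume}

If $\lmax(A)\le\rho$, then LHT holds for every field and all base measures. In particular it follows from each of the three high-temperature assumptions in \cite{LDM}. It can also hold when $\lmax(A)>1$, because fields reduce the conditional variances.

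\begin{lemma}\label{lem:mf}
Under LHT, the equations $u_i=\psi_i'(c_i+(Au)_i)$, $1\le i\le n$, have a unique solution $u\in[-1,1]^n$.
\end{lemma}

These are the stationarity equations of the Mean-Field problem, so $u$ is the centering used in \cite{LDM}.

\subsection{Weak laws and concentration inequalities}

\begin{thm}\label{thm:conc}
There are $\alpha_0,C>0$, depending only on $\rho$, such that LHT and $\alpha_n\le\alpha_0$ imply:
\begin{itemize}
\item[(a)] $\log\E\exp\big(y^\top(\sigma-p)\big)\le C\|y\|^2$ for all $y\in\R^n$;
\item[(b)] $\|p-u\|\le C\beta_n$;
\item[(c)] $(1-C\alpha_n)\Sigma_{V(p)}\preceq\Cov(\sigma)\preceq(1+C\alpha_n)\Sigma_{V(p)}$.
\end{itemize}
\end{thm}

Thus $T_n-q^\top u$ is sub-Gaussian up to a deterministic shift of order $\beta_n$. The tail bound in \cite[Theorem 2.3]{LDM} requires Dobrushin's condition.

\subsection{Central Limit Theorems}

The following is our main result.

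\begin{thm}\label{thm:clt}
Assume LHT (for example $\lmax(A)\le\rho<1$). Let $q$ be any unit vector, and let $\kappa>0$.
\begin{itemize}
\item[(a)] If $D=V(p)$ and $\tau_D^2\ge\kappa$, then
\[
\dk\big(q^\top(\sigma-p),\,N(0,\tau_D^2)\big)\lesssim L_D+\alpha_n .
\]
\item[(b)] If $D=V(u)$ and $\tau_D^2\ge\kappa$, then
\[
\dk\big(q^\top(\sigma-u),\,N(0,\tau_D^2)\big)\lesssim L_D+\beta_n .
\]
\end{itemize}
In both cases $L_D\lesssim\|q\|_3^3+\sqrt{\alpha_n}$. The constants depend only on $\rho$ and $\kappa$.
\end{thm}

The Cram\'er--Wold device gives joint limits at once.

\begin{cor}
Assume LHT with a fixed $\rho$, and $\alpha_n\to0$. Fix $k$, and let $Q_n\in\R^{n\times k}$ have unit columns and entries tending uniformly to $0$. If $Q_n^\top\Sigma_{V(p)}Q_n$ converges to a positive definite matrix $S$, then $Q_n^\top(\sigma-p)$ converges in law to $N(0,S)$. If $\beta_n\to0$, the same holds with $u$ in place of $p$.
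\end{cor}

\begin{remark}[Sharpness]\label{rem:sharp}
Take $c=0$. Let $\mu$ have mean zero and $\psi'''(0)\ne0$.

(i) \emph{The term in $q$.} For $A=0$, Rademacher spins and $q=\one/\sqrt n$, the distance has order $n^{-1/2}\asymp L_D$.

(ii) \emph{The term $\alpha_n$.} Couple Rademacher spins in disjoint pairs with strength $a\in(0,\frac12)$, and take $q=\one/\sqrt n$. Then $\alpha_n=a^2$, $L_D\to0$ and $\tau_D^2=1/(1-a)$. The limit of $T_n$ is $N(0,1+\tanh a)$. The two variances differ by at least $a^2$.

(iii) \emph{The term in $w_D$.} Couple each of $k$ spins with base measure $\mu$ to each of $n-k$ Rademacher spins, with strength $(4k(n-k))^{-1/2}$. Let $q$ be constant on the Rademacher spins and zero elsewhere. As $n\to\infty$ we have $\|q\|_3\to0$ and $\alpha_n=1/(4k)$, and the limit law of $T_n$ has density proportional to
\[
\exp\Big(-\frac{t^2}2+k\psi\Big(\frac t{2\sqrt k}\Big)\Big)=\exp\Big(-\frac{t^2}2+\frac{\psi''(0)t^2}8+\frac{\psi'''(0)t^3}{48\sqrt k}+O(t^4/k)\Big).
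\]
For large $k$, the mass below its mean differs from $\frac12$ by order $k^{-1/2}$. So $w_D$ cannot be omitted from $L_D$, and the exponent in $\|q\|_3^3+\sqrt{\alpha_n}$ is optimal.

(iv) \emph{The term $\beta_n$.} In (ii), use base measure $\mu$. Then $u=0$ and $p_i=\frac12a^2\psi''(0)\psi'''(0)+O(a^3)$. For small $a$, the bias $q^\top(p-u)$ has order $\sqrt n\,a^2=\beta_n$.
\end{remark}

\begin{remark}[Recovering the earlier bound]\label{rem:recover}
Use the assumptions and the notation $\lambda_n,\upsilon_n,\epsilon,R_{1n},R_{2n},R_{3n}$ of \cite[Theorem 2.4]{LDM}. Put $D=V(u)$, $D_0=V(0)$ and $w'=q/(1-\lambda_n\upsilon_n)$. Then
\[
(1-\lambda_n\upsilon_n)(I-AD)(w_D-w')=A(D-D_0)q+A(D_0-\upsilon_nI)q+\upsilon_n\epsilon .
\]
By \cite[Lemma 3.3]{LDM}, $\|Au\|^2\lesssim R_{2n}$ and $\|Au\|_4^4\lesssim R_{3n}$. Since $\|Ay\|\le\sqrt{\alpha_n}\|y\|_1$, we get $\|w_D-w'\|\lesssim\sqrt{\alpha_nR_{2n}}+\sqrt{R_{1n}}+\|\epsilon\|$. H\"older's inequality gives $|q^\top Dq-\upsilon_n|\lesssim\|q\|_\infty+\sqrt{R_{3n}}$. These estimates control $L_D$ and $\tau_D^2-\upsilon_n/(1-\lambda_n\upsilon_n)$, so part (b) implies \cite[Theorem 2.4]{LDM}.
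\end{remark}

\subsection{Proof overview and main challenges}

As in \cite{LDM,Deb}, we compare $T_n$ with a conditionally centered sum $\sum_iw_i(\sigma_i-b_i)$. Choosing $w=w_D$ cancels the linear part of the difference, which removes the eigenvector condition. What remains is a sum of roughly quadratic functions of the local fields. Its mean can be of order $\sqrt n\,\alpha_n$, but we show that its variance is $O(\alpha_n)$.

For this we expand the square of the Glauber generator, following Bochner's method \cite{BCDP}. For $\pm1$ spins, Wang \cite{Wang} derived a spectral gap in this way from a two-spin estimate; see also \cite{BLO,GSZ}. We adapt that idea to general base measures. We also keep the contribution of the negative spectrum, which gives an inequality of Brascamp--Lieb type \cite{BL}. Applying it twice, in the spirit of second order Poincar\'e inequalities \cite{Cha}, bounds the variance without any bound on $\|A\|$.

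A direct use of Stein's method would now give the rate $\sqrt{\alpha_n}$. To reach $\alpha_n$, we apply Stein's equation again inside the error terms, as is done for asymptotic expansions \cite{Bar}. The smoothing argument that closes the estimate is that of Bolthausen \cite{Bol}.

\subsection{Random field Ising models}\label{sec:rfim}

Consider Example \ref{ex:rfim}. As in \cite{LDM}, assume that $\E_F\psi'(c_1)=0$. Put
\[
\upsilon:=\E_F\psi''(c_1),\qquad \bar\upsilon:=\sup_t\E_F\psi''(c_1+t),\qquad \varsigma^2:=\E_F\psi'(c_1)^2 .
\]
We call the model \emph{symmetric} if both $\mu$ and $F$ are symmetric.

\begin{thm}\label{thm:rfim}
Let $\rho\in(0,1)$ and $K\ge1$. There is $c_0=c_0(\rho,K)>0$ with the following property. Suppose that $\|A\|\le K$, and that one of these two conditions holds:
\begin{itemize}
\item[(i)] $\lmax(A)\sup\psi''\le\rho$;
\item[(ii)] $\lmax(A)\,\bar\upsilon\le\rho$, and there is an orthogonal projection $\Pi$ with
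\[
A_+\preceq\lmax(A)\,\Pi+\tfrac{1-\rho}4I,\qquad n\pi_n(\alpha_n+\pi_n)\le c_0,\quad\text{where }\pi_n:=\max_i\Pi_{ii}.
\]
\end{itemize}
For a unit vector $q$, set $w^\circ:=(I-\upsilon A)^{-1}q$ and $\tau_\circ^2:=\upsilon\,q^\top w^\circ$. Let $\Err:=\|q\|_4^2+\sqrt{\alpha_n}$ in the symmetric case, and $\Err:=\|q\|_4^2+\sqrt{\alpha_n}+\beta_n$ otherwise. Then
\begin{align}
\E_F\,\dk\Big(T_n-\sum_iw_i^\circ\psi'(c_i),\ N(0,\tau_\circ^2)\ \Big|\ c\Big)&\lesssim\Err,\label{eq:quenched}\\
\dk\Big(T_n,\ N\big(0,\tau_\circ^2+\varsigma^2\|w^\circ\|^2\big)\Big)&\lesssim\Err.\label{eq:annealed}
\end{align}
The constants depend only on $\rho$, $K$ and $\upsilon$.
\end{thm}

Remark \ref{rem:sharp}(iv) shows that $\beta_n$ cannot be dropped without symmetry.

\begin{remark}[Up to the critical temperature]
If $\alpha_n=o(n^{-1/2})$, then a suitable $\Pi$ exists for all large $n$. Take the spectral projection of $A$ onto the eigenvalues above $\eta=(1-\rho)/4$. Then $\eta^2\Pi\preceq A^2$, so $\pi_n\le\alpha_n/\eta^2$. In the regime of \cite[Theorem 2.6]{LDM} we thus need only $\bar\upsilon\lmax(A)\le\rho$ and a bounded $\|A\|$.

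Let $\mu$ be Rademacher and let $F$ be symmetric and unimodal, for example Gaussian. Then $\psi''=\cosh^{-2}$ is symmetric and unimodal too, so $\bar\upsilon=\upsilon$. The condition becomes $\upsilon\lmax(A)<1$. This threshold cannot be improved, since $\tau_\circ^2$ diverges along the top eigenvector as it is approached. On the complete graph it is the critical point of the random field Curie--Weiss model.
\end{remark}

\begin{cor}[Erd\H os--R\'enyi graphs and expanders]\label{cor:er}
Let the model be symmetric, and suppose that $\|A_n-\theta\one\one^\top/n\|\to0$ for some real $\theta$ with $\theta\bar\upsilon<1$. If $\|q\|_\infty\to0$ and $n^{-1/2}\sum_iq_i\to t$, then the quenched and annealed CLTs \eqref{eq:quenched} and \eqref{eq:annealed} hold, with
\[
\tau_\circ^2\to\upsilon\Big(1-t^2+\frac{t^2}{1-\theta\upsilon}\Big),\qquad \|w^\circ\|^2\to1-t^2+\frac{t^2}{(1-\theta\upsilon)^2}.
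\]
\end{cor}

This covers the adjacency matrix of an Erd\H os--R\'enyi graph, multiplied by $\theta/(np_n)$, whenever $np_n\gg\log n$. It also covers $d$-regular graphs with $d\to\infty$ and nontrivial eigenvalues $o(d)$. All negative $\theta$ are allowed. The corresponding results in \cite{LDM} require $|\theta|<1$ and degree $\gg\sqrt n$.

\begin{ex}[Regular graphs and Hopfield models]
In the symmetric case, condition (i) gives CLTs for all delocalized $q$ in the following models.
\begin{itemize}
\item $A$ is $\theta/d$ times the adjacency matrix of any $d$-regular graph, with $|\theta|<1$ and $d\to\infty$. Here $\alpha_n=\theta^2/d$.
\item $A=\theta(Z^\top Z-NI)/n$, where $Z$ is an $N\times n$ Rademacher matrix, $N=o(n)$ and $\theta<1$. Here $\|Z^\top Z/n\|\to1$ in probability, and $\alpha_n\le\theta^2\|Z^\top Z/n\|N/n$.
\item $A$ is the diluted Hopfield matrix of \cite{LDM}, with $N\gg n$ instead of $N\gg n^{3/2}$. Here $\sqrt{\alpha_n}\le\|A\|=O_P(\sqrt{n/N})$ by \cite[Lemma 4.1]{LDM}.
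\end{itemize}
\end{ex}

\subsection{Discussion}

Two questions are left open. First, the term $\alpha_n$ in Theorem \ref{thm:clt}(a) is needed for the explicit variance, but it may be removable after exact standardization when $\alpha_n$ is a small constant. Second, we do not know whether the condition on $\Pi$ in Theorem \ref{thm:rfim}(ii) can be replaced by $\alpha_n\to0$. We also make no claim that the threshold in (ii) is sharp when $\bar\upsilon>\upsilon$.

\medskip
\noindent\textbf{Organization of proofs.} Section \ref{sec:main} proves Theorems \ref{thm:conc} and \ref{thm:clt}, and Section \ref{sec:pfrfim} treats the RFIM. Three lemmas stated in Section \ref{sec:main} are proved in Section \ref{sec:lemmas}. From now on we write $\alpha,\alpha_i,\beta$ for $\alpha_n,\alpha_{n,i},\beta_n$. We take $\alpha_0\le\frac14$ and decrease it when needed.

\section{Proof of main results}\label{sec:main}

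\begin{proof}[Proof of Lemma \ref{lem:mf}]
Brouwer's theorem gives a solution. If $u$ and $u'$ are solutions, then $u-u'=DA(u-u')$ with $D=\int_0^1V(u'+t(u-u'))\,dt\in\St_\rho$. By \eqref{eq:stable}, $u=u'$.
\end{proof}

The first lemma contains the variance inequalities. The second collects the linear algebra.

\begin{lemma}\label{lem:var}
Assume LHT and $\alpha\le\alpha_0(\rho)$.
\begin{itemize}
\item[(a)] For all $f\in L^2(\PP)$, $\Var f\lesssim\sum_j\E\Var_jf$.
\item[(b)] If $f=\sum_i\varphi_i(m_i)$ with $\varphi_i\in C^2(\R)$, and $y:=(\varphi_i'(m_i))_{i\le n}$, then
\[
\Var f\lesssim\E[y^\top Hy]+\alpha^2\sum_i\E\sup_{|t|\le1}\varphi_i''(m_i+t)^2 .
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:alg}
Let $D,D'\in\St_\rho$ and $\|q\|=1$.
\begin{itemize}
\item[(a)] $\|D^{1/2}w_D\|^2\le\tau_D^2/(1-\rho)\le(1-\rho)^{-2}$. Also $\|w_D-q\|_\infty\lesssim\sqrt\alpha$ and $L_D\lesssim\|q\|_3^3+\sqrt\alpha$.
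\item[(b)] $\tau_D^2-\tau_{D'}^2=w_D^\top(D-D')w_{D'}$.
\item[(c)] If $\alpha\le1$ and $\max_i|d_i/d_i'-1|\le\eta\le\frac12$, then $(1+C\eta)^{-1}\Sigma_{D'}\preceq\Sigma_D\preceq(1+C\eta)\Sigma_{D'}$ and $L_D\lesssim L_{D'}+\eta$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:conc}(a) and (b)]
Put $\rho_1=(1+\rho)/2$, and define $\eta_0$ by $\rho e^{2\eta_0}=\rho_1$. Split $y=y'+y''$, where $y'$ keeps the coordinates of modulus at most $\eta_0$. By \eqref{eq:psi}, the model with field $c+ty'$ satisfies LHT with $\rho_1$ for $t\in[0,1]$. By Lemma \ref{lem:var}(a), the second derivative of $t\mapsto\log\E e^{ty'^\top(\sigma-p)}$ is then $O(\|y'\|^2)$. Also $|y''^\top(\sigma-p)|\le2\|y''\|_1\le2\|y''\|^2/\eta_0$. This proves (a).

Let $\tilde m_i=m_i-\E m_i$ and $\theta_i=c_i+(Ap)_i$. Applying (a) to multiples of the $i$th row of $A$ gives, for fixed $k,r\ge0$,
\begin{equation}\label{eq:mom}
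\E\big[|\tilde m_i|^ke^{r|\tilde m_i|}\big]\le C_{k,r}\,\alpha_i^{k/2}.
\end{equation}
Expand $p_i=\E\psi_i'(\theta_i+\tilde m_i)$ to second order. By \eqref{eq:psi} and \eqref{eq:mom}, $|p_i-\psi_i'(\theta_i)|\lesssim\alpha_i\psi_i''(\theta_i)$. Since $|\psi_i'(\theta_i\pm t)-\psi_i'(\theta_i)|\ge te^{-2t}\psi_i''(\theta_i)$ for $t\ge0$, we can write $p_i=\psi_i'(\theta_i+e_i)$ with $|e_i|\lesssim\alpha_i$. Subtracting the equation for $u$ gives
\[
p-u=\tilde D\big(A(p-u)+e\big),\qquad \tilde d_i=\int_0^1\psi_i''\big(c_i+(Au+tA(p-u))_i+te_i\big)\,dt .
\]
By \eqref{eq:psi} and convexity, $\tilde D\in\St_{\rho_1}$ once $\|e\|_\infty\le\eta_0$. Now $(\tilde D^{-1}-A)(p-u)=e$, so \eqref{eq:stable} gives $\|p-u\|\lesssim\|e\|\lesssim\beta$.
\end{proof}

For the rest of this section, $d_i:=\E v_i$ and $D:=\Diag(d_i)=\E V(\sigma)\in\St_\rho$. Taylor expansion, \eqref{eq:psi} and \eqref{eq:mom} give
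\begin{equation}\label{eq:v}
d_i=(1+O(\alpha))\psi_i''(\theta_i),\qquad \Lt{v_i}\lesssim d_i,\qquad \Lt{v_i-d_i}\lesssim\sqrt\alpha\,d_i .
\end{equation}
Rescale $q$ so that $\tau_D=1$, and put $w=w_D$ and $h=Dw$. The first inequality of Lemma \ref{lem:alg}(a) is homogeneous in $q$, so
\begin{equation}\label{eq:w}
q=w-Ah,\qquad \sum_id_iq_iw_i=1,\qquad \|h\|^2\le\sum_id_iw_i^2\lesssim1 .
\end{equation}
Define
\[
W:=q^\top(\sigma-p),\qquad X:=\sum_iw_i(\sigma_i-b_i),\qquad R:=W-X,\qquad \xi_i:=w_i(v_i-d_i).
\]
By \eqref{eq:w}, $R$ equals $\sum_iw_i(b_i-d_im_i)$ minus its mean. We view these quantities as smooth functions on the cube, so that $\partial_jR=(A\xi)_j$. For such a function $Y$, put
\[
\Gamma Y:=\sum_jw_jv_j\,\partial_jY,\qquad M_jY:=\sup_x|\partial_j^2Y(\sigma^{j\to x})| .
\]

\begin{lemma}\label{lem:R}
Each of $\E[\xi^\top H\xi]$, $\E R^2$, $\max_j\Lt{(A\xi)_j}$ and $\sum_j|h_j|\,\Lt{M_jR}$ is $O(\alpha)$.
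\end{lemma}

We also need the zero bias identity \cite{GR}. Let $\nu$ be a law on $[-1,1]$ with mean $b$ and variance $v$, and let $k(x)=\int(t-b)1\{t>x\}\,d\nu(t)$. Then $k\ge0$ and $\int_{-1}^1k=v$. By Fubini's theorem, $\int(t-b)G(t)\,d\nu(t)=\int_{-1}^1G'(x)k(x)\,dx$ for Lipschitz $G$. Applying this to each conditional law gives
\begin{equation}\label{eq:ibp}
\big|\E[XG]-\E\,\Gamma G\big|\le\sum_j|w_j|\,\E\Big[v_j\sup_x\big|\partial_jG(\sigma^{j\to x})-\partial_jG(\sigma)\big|\Big].
\end{equation}
Finally, for $y\in\R^n$ put $U_y:=\sum_iy_i(v_i-d_i)$, and write $\circ$ for the entrywise product. Since $\sum_jA_{ij}w_jv_j=w_i-q_i+(A\xi)_i$, we have
\begin{equation}\label{eq:gamma}
\begin{gathered}
\Gamma W=1+U_{w\circ q},\qquad \Gamma R=U_{w\circ(w-q)}+\xi^\top A\xi,\\
\Gamma U_y=\sum_iy_i\psi_i'''(c_i+m_i)\big(w_i-q_i+(A\xi)_i\big).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:conc}(c)]
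Write $\E W^2=\E[XW]+\E[XR]+\E R^2$. By \eqref{eq:ibp} and \eqref{eq:gamma}, $\E[XW]=1$. By \eqref{eq:ibp}, \eqref{eq:v} and Lemma \ref{lem:R}, $\E[XR]=\E[\xi^\top A\xi]+O(\alpha)$. This is $O(\alpha)$ because $|\xi^\top A\xi|\le\xi^\top H\xi$. Hence $\Var(q^\top\sigma)=(1+O(\alpha))\,q^\top\Sigma_Dq$ for every $q$. By \eqref{eq:v} and Lemma \ref{lem:alg}(c), we may replace $D$ by $V(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The last assertion is part of Lemma \ref{lem:alg}(a).

\emph{Step 1: Reduction.} We may assume that $\alpha$ is small in (a), and that $\beta\ge\alpha$ is small in (b). By \eqref{eq:v}, the entries of $D=\E V(\sigma)$ agree with those of $V(p)$ up to a factor $1+O(\alpha)$. Since $\|A(p-u)\|_\infty\le\sqrt\alpha\,\|p-u\|\lesssim\beta$, they agree with those of $V(u)$ up to a factor $1+O(\beta)$. Also $|q^\top(p-u)|\lesssim\beta$. Changing the mean or variance of a normal law of variance at least $\kappa$ by $\eta$ moves it by $O(\eta)$ in $\dk$. By Lemma \ref{lem:alg}(c), it therefore suffices to prove
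\begin{equation}\label{eq:goal}
\delta:=\dk(W,N(0,1))\lesssim L+\alpha,\qquad L:=\sum_id_i(|q_i|^3+|w_i|^3),
\end{equation}
under the normalization $\tau_D=1$, where now $\|q\|\lesssim1$. We will use
\begin{equation}\label{eq:sums}
\E|W|\lesssim1,\qquad \sum_j|h_jq_j|\lesssim1,\qquad \sum_j|h_j|q_j^2\le L,\qquad \sum_jh_j^2q_j^2\lesssim L .
\end{equation}

\emph{Step 2: Stein's equation.} Let $f_t$ be the bounded solution of $f_t'(x)-xf_t(x)=1\{x\le t\}-\Phi(t)$. The equation also defines $f_t'$ at $x=t$. By \cite[Lemma 2.3]{CGS}, $|f_t|\le1$, $|f_t'|\le1$, and $xf_t(x)$ is increasing and bounded by $1$ in modulus. Moreover $f_t$ is a multiple of $\Phi/\Phi'$ to the left of $t$, and of $(1-\Phi)/\Phi'$ to the right, so it is unimodal. Thus $f_t$ and $f_t'$ have total variation at most $3$.

Put $f_{t,0}=f_t$, and $f_{t,a}=a^{-1}\int_t^{t+a}f_s\,ds$ for $a>0$. These functions obey the same bounds, and $f_{t,a}'$ is continuous when $a>0$. For $f=f_{t,a}$, let
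\[
\omega_j:=\sup_{|x-W|\le r_j}|f'(x)-f'(W)|\le2,\qquad r_j:=2|q_j| .
\]
The function $f'(x)-xf(x)$ decreases linearly by $1$ on $[t,t+a]$ and is constant on either side. Also $|(xf)'|\le1+|x|$. Hence, reading $r_j/0$ as $\infty$,
\[
\omega_j\le r_j(1+|W|+r_j)+\min(1,r_j/a)\,1\{t-r_j\le W\le t+a+r_j\}.
\]
The event has probability at most $a+2r_j+2\delta$, so
\begin{equation}\label{eq:omega}
\E\omega_j\lesssim|q_j|+\min(1,|q_j|/a)\,\delta .
\end{equation}

Apply \eqref{eq:ibp} to $G=Yf(W)$. We have $\partial_jG=f(W)\partial_jY+q_jYf'(W)$. When $\sigma_j$ is changed, this changes by $O(M_jY+|q_j||\partial_jY|)+|q_j||Y|\omega_j$ at most. Using $W=X+R$ and \eqref{eq:gamma}, we obtain
\begin{equation}\label{eq:master}
\E\big[Y(f'(W)-Wf(W))\big]=-\E[YU_{w\circ q}f'(W)]-\E[YRf(W)]-\E[f(W)\Gamma Y]+O(E_1+E_2),
\end{equation}
where
\[
E_1:=\sum_j|h_j|\,\Lt{M_jY}+\sum_j|h_jq_j|\,\Lt{\partial_jY},\qquad E_2:=\sum_j|h_jq_j|\,\E\Big[\frac{v_j}{d_j}|Y|\omega_j\Big].
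\]

\emph{Step 3: Stein's equation inside the error terms.} For a centered $Y$, define
\[
\|Y\|_*:=\sup_t\big|\E[Y1\{W\le t\}]\big| .
\]
If $g$ is continuous with total variation at most $3$, then
\begin{equation}\label{eq:bv}
|\E[Yg(W)]|=\Big|\int\E[Y1\{W\le t\}]\,dg(t)\Big|\le3\|Y\|_* .
\end{equation}
Let $y$ be either $w\circ q$ or $w\circ(w-q)$. In both cases,
\begin{equation}\label{eq:y}
\sum_id_i|y_i|\lesssim1,\qquad \sum_id_i|y_i||w_i-q_i|\lesssim L .
\end{equation}
We claim that
\begin{equation}\label{eq:star}
\|U_y\|_*+\|R\|_*\lesssim\vartheta:=L+\alpha+\sqrt{\alpha\delta}.
\end{equation}
Use \eqref{eq:master} with $a=0$ and $Y\in\{U_y,R\}$. The left side is then $\E[Y1\{W\le t\}]$. By \eqref{eq:v}, \eqref{eq:y} and Lemma \ref{lem:R}, all three choices of $Y$ satisfy $\Lt Y\lesssim\sqrt\alpha$. So the first two terms on the right are $O(\alpha)$.

For $E_2$, \eqref{eq:v} and \eqref{eq:omega} give
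\[
\Lt{(v_j/d_j)\omega_j}\le\Lt{\omega_j}+2\Lt{v_j/d_j-1}\lesssim(|q_j|+\delta+\alpha)^{1/2}.
\]
By Cauchy--Schwarz and \eqref{eq:sums}, $E_2\lesssim\sqrt\alpha\,(L+\delta+\alpha)^{1/2}\lesssim\vartheta$.

For $Y=R$, Lemma \ref{lem:R} and \eqref{eq:sums} give $E_1\lesssim\alpha$. For $Y=U_y$, \eqref{eq:psi} gives $M_jY\lesssim\sum_iA_{ij}^2|y_i|v_i$ and $|\partial_jY|\lesssim\sum_i|A_{ij}||y_i|v_i$. Therefore
\[
E_1\lesssim\sum_id_i|y_i|\Big(\sum_jA_{ij}^2|h_j|+\sum_j|A_{ij}||h_jq_j|\Big)\lesssim\alpha+\sqrt{\alpha L}\lesssim\vartheta .
\]

It remains to bound $\E[f_t(W)\Gamma Y]$. By \eqref{eq:gamma}, \eqref{eq:y} and Lemma \ref{lem:R},
\[
\E|\Gamma U_y|\lesssim\sum_id_i|y_i|\big(|w_i-q_i|+\Lt{(A\xi)_i}\big)\lesssim L+\alpha .
\]
This proves \eqref{eq:star} for $U_y$. Then \eqref{eq:gamma} and \eqref{eq:bv} give
\[
|\E[f_t(W)\Gamma R]|\le3\|U_{w\circ(w-q)}\|_*+\E[\xi^\top H\xi]\lesssim\vartheta,
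\]
which proves it for $R$.

\emph{Step 4: Conclusion.} Use \eqref{eq:master} with $Y=1$ and $a>0$. Now $\Gamma Y=0$ and $E_1=0$. The first two terms are $O(\vartheta)$ by \eqref{eq:bv} and \eqref{eq:star}. Since $\omega_j^2\le2\omega_j$,
\[
\E[(v_j/d_j)\omega_j]\le\E\omega_j+\Lt{v_j/d_j-1}\Lt{\omega_j}\lesssim\E\omega_j+\alpha .
\]
By \eqref{eq:omega} and \eqref{eq:sums}, $E_2\lesssim L+\alpha+L\delta/a$. The left side of \eqref{eq:master} is the average of $\PP(W\le s)-\Phi(s)$ over $s\in[t,t+a]$. By monotonicity, $\delta$ is at most $a$ plus the supremum over $t$ of the modulus of these averages. Thus
\[
\delta\le C\big(a+L+\alpha+\sqrt{\alpha\delta}+L\delta/a\big).
\]
Take $a=2CL$ and use $C\sqrt{\alpha\delta}\le\delta/4+C^2\alpha$. This gives \eqref{eq:goal}.
\end{proof}

\section{Proof of results in Section \ref{sec:rfim}}\label{sec:pfrfim}

Write $\langle\cdot\rangle=\langle\cdot\rangle_c$ for expectation given $c$, and let $\Var$ and $\Cov$ also be conditional on $c$. Joint expectation and variance in $(\sigma,c)$ are denoted by $\bE$ and $\bV$. Let $\mathcal G$ be the event that LHT holds with $\rho_1=(1+\rho)/2$. We may assume that $\Err$ is small, and in particular that $\alpha\le\alpha_0(\rho_1)$.

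\begin{lemma}\label{lem:good}
Under (i) or (ii), $\PP_F(\mathcal G^c)\le e^{-\sqrt n}$.
\end{lemma}

\begin{proof}
Under (i), or under (ii) with $\Pi=0$, the event is certain. Otherwise put $\eta=(1-\rho)/4$ and $t=\eta/(4K)$. For a unit vector $y$ in the range of $\Pi$, let
\[
\Xi_y:=\sup_{z\in[-1,1]^n}\big|y^\top\big(V(z)-\E_FV(z)\big)y\big| .
\]
We have $y_i^2\le\pi_n$, so $\sum_iy_i^4\le\pi_n$. Let $\varepsilon_i$ be independent random signs. We use symmetrization and the contraction principle \cite[Theorem 4.12]{LT}. The latter says that inserting $1$-Lipschitz maps that vanish at $0$ into $\E\sup_x|\sum_i\varepsilon_ix_i|$ costs at most a factor $2$. Since $\psi''$ is $2$-Lipschitz,
\begin{align*}
\E_F\Xi_y&\le2\E\Big|\sum_i\varepsilon_iy_i^2\psi''(c_i)\Big|+8\E\sup_z\Big|\sum_i\varepsilon_iy_i^2(Az)_i\Big|\\
&\le2\sqrt{\pi_n}+8\E\|A(\varepsilon\circ y\circ y)\|_1\le2\sqrt{\pi_n}+8\sqrt{n\alpha\pi_n}.
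\end{align*}
This is at most $t$ if $c_0$ is small. Changing $c_i$ changes $\Xi_y$ by at most $y_i^2$. The bounded differences inequality gives $\PP_F(\Xi_y>2t)\le e^{-2t^2/\pi_n}$.

The rank of $\Pi$ is at most $n\pi_n$, so the unit sphere of its range has a $\frac14$-net with at most $9^{n\pi_n}$ points. Since $n\pi_n^2\le c_0$, we have $9^{n\pi_n}e^{-2t^2/\pi_n}\le e^{-\sqrt n}$ for small $c_0$. Outside an event of this probability, $\|\Pi V(z)\Pi\|\le\bar\upsilon+4t$ for all $z$. Then
\[
\|V(z)^{1/2}A_+V(z)^{1/2}\|\le\lmax(A)(\bar\upsilon+4t)+\eta\le\rho+2\eta=\rho_1 .\qedhere
\]
\end{proof}

Next we prove a Poincar\'e inequality for the joint law. It needs no moment assumption on $F$. Let $c^{(j)}$ be $c$ with $c_j$ replaced by an independent copy $c_j'$. Let $\osc_jf(\sigma,c)$ be the largest change in $f(\sigma,c)$ obtained by changing both $\sigma_j$ and $c_j$.

\begin{lemma}\label{lem:ann}
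For bounded $f$,
\[
\bV(f)\lesssim\sum_j\bE(\osc_jf)^2+ne^{-\sqrt n}\sup f^2 .
\]
Moreover $|\langle m_j\rangle_{c^{(j)}}-\langle m_j\rangle_c|\lesssim\alpha_j$ for $c\in\mathcal G$.
\end{lemma}

\begin{proof}
The Efron--Stein inequality gives $\bV(f)\le\E_F[\Var f+\sum_j\Delta_j^2]$, where $\Delta_j$ is the change in $\langle f\rangle$ when $c$ becomes $c^{(j)}$. The event $\mathcal G^c$ contributes $O(ne^{-\sqrt n}\sup f^2)$. Fix $c\in\mathcal G$ and $c'$. By Lemma \ref{lem:var}(a), $\Var f\lesssim\sum_j\langle(\osc_jf)^2\rangle$.

The law of $(\sigma_i)_{i\ne j}$ under $c^{(j)}$ has density $\Lambda_j=\varphi_j(m_j)$ with respect to its law under $c$, where
\[
\varphi_j(x)\propto\exp\big(\psi(c_j'+x)-\psi(c_j+x)\big).
\]
We have $|\varphi_j'|\le2\varphi_j$ and $|\varphi_j''|\le5\varphi_j$. As $\langle\Lambda_j\rangle=1$, \eqref{eq:mom} gives $\varphi_j(\langle m_j\rangle)\lesssim1$, and then $\langle\Lambda_j^2\rangle\lesssim1$ and $\Var\Lambda_j\lesssim\alpha_j$. The second assertion follows, since the difference in question is $\Cov(m_j,\Lambda_j)$. For general $f$,
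\[
|\Delta_j|\le|\Cov(f,\Lambda_j)|+\langle\Lambda_j\osc_jf\rangle\lesssim|\Cov(f,\Lambda_j)|+\langle(\osc_jf)^2\rangle^{1/2}.
\]
Lemma \ref{lem:var}(b) and $\|H\|\le K$ give $\Var(\sum_jy_j\Lambda_j)\lesssim\|y\|^2$ for all $y\in\R^n$. Taking $y_j=\Cov(f,\Lambda_j)$, we get $\|y\|^2=\Cov(f,\sum_jy_j\Lambda_j)\lesssim\|y\|\sqrt{\Var f}$. So $\sum_j\Cov(f,\Lambda_j)^2\lesssim\Var f$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rfim}]
In both cases $\bar\upsilon\lmax(A)\le\rho$, so $\upsilon I\in\St_\rho$. For $D\in\St_{\rho_1}$ we have $(I-AD)^{-1}=I+A\Sigma_D$. This matrix and its transpose therefore have bounded norm. In particular $\|w^\circ\|\lesssim1$. Also $\tau_\circ^2\ge\upsilon/(1+K)$. By Lemma \ref{lem:alg}(a), $\|w^\circ-q\|_4^2\le\|w^\circ-q\|_\infty\|w^\circ-q\|\lesssim\sqrt\alpha$. Hence $\|w^\circ\|_4^2\lesssim\Err$. Note also that $\Err\ge\|q\|_4^2\ge n^{-1/2}$.

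\emph{Step 1: The annealed mean.} Since $m_i^2\le n\alpha_i$, Lemma \ref{lem:ann} gives $\bV(m_i)\lesssim\alpha_i$. Put $\bar p=\bE\sigma$ and $\bar m=A\bar p$. We claim that $\|\bar p\|\lesssim\Err$.

In the symmetric case $\bar p=0$, because $(\sigma,c)$ and $(-\sigma,-c)$ have the same law. In general, let $\Psi(x)=\E_F\psi'(c_1+x)$. Expanding $\bar p_i=\bE\psi'(c_i+m_i)$ around $\bar m_i$ gives
\[
\bar p_i=\Psi(\bar m_i)+\E_F\big[\psi''(c_i+\bar m_i)\big(\langle m_i\rangle_c-\langle m_i\rangle_{c^{(i)}}\big)\big]+O(\alpha_i).
\]
Here we used that $\langle m_i\rangle_{c^{(i)}}$ is independent of $c_i$ and has mean $\bar m_i$. By Lemmas \ref{lem:good} and \ref{lem:ann}, the middle term is $O(\alpha_i+\sqrt n\,e^{-\sqrt n})$. Since $\Psi(0)=0$ and $0<\Psi'\le\bar\upsilon$, we obtain $\bar p=\tilde DA\bar p+e$ with $\tilde D\in\St_\rho$ and $\|e\|\lesssim\beta+n^{-1/2}$. The claim follows.

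In particular $\bar m_i^2\le\alpha\|\bar p\|^2\lesssim\alpha$, so $\bE m_i^2\lesssim\alpha$. Suppose that $g_i=\psi''(c_i)-\upsilon+e_i$, where the random errors satisfy $\bE e_i^2\lesssim\alpha$. Independence of the $c_i$ and $\|A\|\le K$ then give
\begin{equation}\label{eq:Ag}
\bE\|A(w^\circ\circ g)\|^2\lesssim\sum_i\alpha_i(w_i^\circ)^2+\sum_i(w_i^\circ)^2\bE e_i^2\lesssim\alpha .
\end{equation}

\emph{Step 2: The quenched mean.} Let $S=\sum_iw_i^\circ\psi'(c_i)$. Since $q=w^\circ-\upsilon Aw^\circ$,
\[
T_n=\sum_iw_i^\circ(\sigma_i-b_i)+S+R^\circ,\qquad R^\circ:=\sum_iw_i^\circ\big(\psi'(c_i+m_i)-\psi'(c_i)-\upsilon m_i\big).
\]
Thus $\langle T_n\rangle-S=\langle R^\circ\rangle$ and $\bE R^\circ=q^\top\bar p$. Only the $j$th summand of $R^\circ$ depends on $c_j$, and it does not depend on $\sigma_j$. With $g_i=v_i-\upsilon$, we therefore have
\[
\osc_jR^\circ\lesssim|w_j^\circ||m_j|+|(A(w^\circ\circ g))_j|+\sum_iA_{ij}^2|w_i^\circ| .
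\]
The matrix $(A_{ij}^2)$ has norm at most $\alpha$, and $\sup(R^\circ)^2\lesssim n^2\alpha$. So Lemma \ref{lem:ann} and \eqref{eq:Ag} give $\bV(R^\circ)\lesssim\alpha$. Hence $\E_F|\langle T_n\rangle-S|\lesssim\Err$.

\emph{Step 3: The quenched variance.} Let $D=V(\langle\sigma\rangle)$ and $g_i=d_i-\upsilon=\psi''(c_i)-\upsilon+O(|\langle m_i\rangle|)$. On $\mathcal G$ we have $w_D-w^\circ=(I-AD)^{-1}A(w^\circ\circ g)$. By Lemma \ref{lem:alg}(b), on $\mathcal G$,
\[
|\tau_D^2-\tau_\circ^2|\lesssim\Big|\sum_i(w_i^\circ)^2g_i\Big|+\|A(w^\circ\circ g)\| .
\]
The right side has expectation $O(\|w^\circ\|_4^2+\sqrt\alpha)=O(\Err)$.

\emph{Step 4: Conclusion.} By Lemma \ref{lem:good} and Markov's inequality, the event $\mathcal G\cap\{\tau_D^2\ge\tau_\circ^2/2\}$ fails with probability $O(\Err)$. On this event, Theorem \ref{thm:clt}(a) bounds the distance in \eqref{eq:quenched} by a constant times
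\[
\|q\|_3^3+\sqrt\alpha+|\langle T_n\rangle-S|+|\tau_D^2-\tau_\circ^2| .
\]
Since $\|q\|_3^3\le\|q\|_4^2$, Steps 2 and 3 give \eqref{eq:quenched}.

It follows that the annealed distribution function of $T_n$ is uniformly within $O(\Err)$ of $t\mapsto\E_F\Phi((t-S)/\tau_\circ)$. Replace the independent summands of $S$, one at a time, by centered normal variables with the same variances. As $\Phi'''$ is bounded, the total error is $O(\|w^\circ\|_3^3)=O(\Err)$. This proves \eqref{eq:annealed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:er}]
Let $\Pi=\one\one^\top/n$ and $\theta_+=\max(\theta,0)$. We have $\alpha\le2\|A-\theta\Pi\|^2+2\theta^2/n\to0$ and $\lmax(A)\to\theta_+$. Approximating $x\mapsto x_+$ by polynomials shows that $\|A_+-\theta_+\Pi\|\to0$. Since $\pi_n=1/n$, condition (ii) holds for large $n$ with any $\rho\in(\theta_+\bar\upsilon,1)$. Finally, $(I-\upsilon A)^{-1}$ is within $o(1)$ of $I-\Pi+(1-\theta\upsilon)^{-1}\Pi$, and $\|\Pi q\|^2\to t^2$.
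\end{proof}

\section{Proof of main lemmas}\label{sec:lemmas}

Put $\nabla_jg:=g-\E_jg$ and $\zeta_j:=\Cov_j(\sigma_j,g)$. We begin with the two-spin estimate, which extends the idea of \cite{Wang} to general base measures.

\begin{lemma}\label{lem:two}
There are absolute constants $a_0,C>0$ such that, for $i\ne j$ with $|A_{ij}|\le a_0$ and all $g\in L^2(\PP)$,
\[
\E[\nabla_ig\,\nabla_jg]\ge-A_{ij}\E[\zeta_i\zeta_j]-CA_{ij}^2\,\E\big[(\nabla_ig)^2+(\nabla_jg)^2\big].
\]
\end{lemma}

\begin{proof}
Condition on the other spins. Write $(x,y)=(\sigma_i,\sigma_j)$ and $a=A_{ij}$. The law of $(x,y)$ is proportional to $e^{axy}\,d\nu_1(x)\,d\nu_2(y)$, for probability measures $\nu_1,\nu_2$ on $[-1,1]$ with means $\bar x,\bar y$. Its density with respect to the product of its own marginals is
\begin{equation}\label{eq:dens}
\frac{e^{axy}\iint e^{ax'y'}d\nu_1d\nu_2}{\int e^{axy'}d\nu_2(y')\int e^{ax'y}d\nu_1(x')}=1+a(x-\bar x)(y-\bar y)+O(a^2),
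\end{equation}
uniformly in $x,y,\nu_1,\nu_2$. In this proof $\|\cdot\|$ is the $L^2$ norm of the two-spin law.

For centered $g_1(x)$ and $g_2(y)$, put $k_1=\Cov(x,g_1)$, $k_2=\Cov(y,g_2)$ and $B=\|g_1\|+\|g_2\|$. By \eqref{eq:dens},
\begin{equation}\label{eq:cond}
|\E[g_1|y]|\lesssim|a|\|g_1\|,\qquad |\E[g_2|x]|\lesssim|a|\|g_2\|,\qquad \E[g_1g_2]=ak_1k_2+O(a^2B^2).
\end{equation}
For small $a$, the functions $g_1(x)+g_2(y)$ therefore form a closed subspace. Projecting onto it, we may write $g-\E g=g_1+g_2+G$ with $\E[G|x]=\E[G|y]=0$. Then $\nabla_ig=g_1-\E[g_1|y]+G$ and $\nabla_jg=g_2-\E[g_2|x]+G$. By orthogonality and \eqref{eq:cond},
\[
\E[\nabla_ig\,\nabla_jg]=\|G\|^2-\E[g_1g_2]+\E\big[\E[g_1|y]\,\E[g_2|x]\big]=\|G\|^2-ak_1k_2+O(a^2B^2).
\]
In the same way $B^2\lesssim\|\nabla_ig\|^2+\|\nabla_jg\|^2$.

Next, $\zeta_i=\Cov(x,g_1|y)+\E[xG|y]$. So \eqref{eq:dens} gives $\|\zeta_i-k_1\|\le C|a|B+\|G\|$, and likewise for $\zeta_j-k_2$. Since $|k_1|,|k_2|\le B$,
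\[
|a|\,\big|\E[\zeta_i\zeta_j]-k_1k_2\big|\le C\big(a^2B^2+|a|B\|G\|+|a|\|G\|^2\big)\le\|G\|^2+C'a^2B^2
\]
for small $a$. Combine the last two displays, and average over the other spins.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
Let $\mathcal L=\sum_j\nabla_j$. It is a sum of orthogonal projections, and $\mathcal E(g):=\E[g\mathcal Lg]=\sum_j\E\Var_jg$. Summing Lemma \ref{lem:two} over $i\ne j$ gives
\[
\E(\mathcal Lg)^2\ge(1-2C\alpha)\mathcal E(g)-\E[\zeta^\top A\zeta].
\]
Put $\gamma=(1-\rho)/4$. Checking each eigenvalue shows that $-A\succeq\gamma H-(1+\gamma)A_+$. By LHT and Cauchy--Schwarz, $\zeta^\top A_+\zeta\le\rho\sum_j\zeta_j^2/v_j\le\rho\sum_j\Var_jg$. If $2C\alpha\le\gamma$, we conclude that
\begin{equation}\label{eq:bochner}
\E(\mathcal Lg)^2\ge\gamma\big(\mathcal E(g)+\E[\zeta^\top H\zeta]\big).
\end{equation}
In particular $\mathcal L^2\succeq\gamma\mathcal L$, so the spectrum of $\mathcal L$ lies in $\{0\}\cup[\gamma,\infty)$. The kernel consists of the constants, because $\PP$ is equivalent to a product measure. This proves (a).

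For (b), solve $\mathcal Lg=f-\E f$. Then $\Var f=\E(\mathcal Lg)^2=\sum_j\E\Cov_j(f,g)$. As a function of $\sigma_j$, the quantity $f-\sigma_j\E_j\partial_jf$ is $2M_jf$-Lipschitz, where $M_jf=\sup_x|\partial_j^2f(\sigma^{j\to x})|$. Hence
\[
\Cov_j(f,g)\le\zeta_j\,\E_j\partial_jf+2M_jf\,\sqrt{\Var_jg}.
\]
Now $\zeta_j$ does not depend on $\sigma_j$, and $\partial_jf=(Ay)_j$. Also $|y^\top A\zeta|^2\le(y^\top Hy)(\zeta^\top H\zeta)$. By Cauchy--Schwarz and \eqref{eq:bochner},
\[
\Var f\le\Big(\E[y^\top Hy]+4\sum_j\E(M_jf)^2\Big)^{1/2}\Big(\frac{\Var f}\gamma\Big)^{1/2}.
\]
Changing one spin moves each $m_i$ by at most $2\sqrt\alpha\le1$. So $M_jf\le\sum_iA_{ij}^2\sup_{|t|\le1}|\varphi_i''(m_i+t)|$. The matrix $(A_{ij}^2)$ has norm at most $\alpha$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:alg}]
Write $w=w_D$, $h=Dw=\Sigma_Dq$, and define $w',h'$ from $D'$ in the same way.

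(a) By \eqref{eq:stable}, $\tau_D^2=h^\top(D^{-1}-A)h\ge(1-\rho)\|D^{1/2}w\|^2$ and $\|\Sigma_D\|\le(1-\rho)^{-1}$. Since $w-q=Ah$, we get $\|w-q\|_\infty\le\sqrt\alpha\,\|h\|\lesssim\sqrt\alpha$. Thus $\sum_id_i|w_i-q_i|^3\lesssim\sqrt\alpha\,\|D^{1/2}(w-q)\|^2\lesssim\sqrt\alpha$.

(b) We have $q^\top h-q^\top h'=(w'-Ah')^\top h-(w-Ah)^\top h'=w^\top(D-D')w'$.

(c) By \eqref{eq:stable}, $\Sigma_{D'}^{-1}\preceq\Sigma_D^{-1}+\eta D^{-1}\preceq(1+\frac\eta{1-\rho})\Sigma_D^{-1}$. Exchanging $D$ and $D'$ gives the other inequality. Next,
\[
(D^{-1}-A)(h-h')=D^{-1}(D-D')w',
\]
so \eqref{eq:stable} and (a) give $\|D^{-1/2}(h-h')\|\lesssim\eta$. Since $D(w-w')=h-h'-(D-D')w'$, also $\|D^{1/2}(w-w')\|\lesssim\eta$. By (a), $\|w-w'\|_\infty\lesssim1$. Hence $\sum_id_i|w_i-w_i'|^3\lesssim\eta^2$, which gives the bound on $L_D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:R}]
By \eqref{eq:v} and \eqref{eq:w}, $\E\|\xi\|^2\lesssim\alpha\|h\|^2\lesssim\alpha$. So $\Lt{(A\xi)_j}^2\le\alpha\,\E\|\xi\|^2\lesssim\alpha^2$. By \eqref{eq:psi}, $M_jR\lesssim\sum_iA_{ij}^2|w_i|v_i$. Therefore
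\[
\sum_j|h_j|\,\Lt{M_jR}\lesssim\sum_{i,j}|h_j|A_{ij}^2|h_i|\lesssim\alpha .
\]

Let $B=H^{1/2}$ and $\chi_i=w_i\psi_i'''(c_i+m_i)$, so that $\E\|\chi\|^2\lesssim1$. The coordinate $(B\xi)_k$ is $\sum_iB_{ki}w_i\psi_i''(c_i+m_i)$ minus its mean. Apply Lemma \ref{lem:var}(b) to each coordinate and sum over $k$, using $\sum_kB_{ki}B_{kj}=H_{ij}$. This gives
\[
\E[\xi^\top H\xi]=\sum_k\Var\big((B\xi)_k\big)\lesssim\E\sum_{i,j}H_{ij}^2\chi_i\chi_j+\alpha^2\sum_iH_{ii}h_i^2 .
\]
Now $\sum_jH_{ij}^2=(A^2)_{ii}\le\alpha$. So the matrix $(H_{ij}^2)$ has norm at most $\alpha$, and $H_{ii}\le1$. Hence $\E[\xi^\top H\xi]\lesssim\alpha$. Finally, Lemma \ref{lem:var}(b) with $\varphi_i(t)=w_i(\psi_i'(c_i+t)-d_it)$ gives
\[
\E R^2\lesssim\E[\xi^\top H\xi]+\alpha^2\|h\|^2\lesssim\alpha .\qedhere
\]
\end{proof}

\end{document}
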